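\documentclass[12pt]{article}\usepackage{amssymb,amsmath}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\G}{{\cal G}}
\newcommand{\A}{{\cal A}}
\newcommand{\dd}{\partial\partial}
\begin{document}
\sloppy
\title{\Large Classification of field theoretical forms of the gravitational wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I find all consistent wave equations in which the linear spin-two operator
equals a nonlinear source with at most two derivatives in each term.
Consistency means only that every solution of the linear equation admits
corrections of all orders. No Lagrangian, gauge invariance, Lorentz invariance
or rule for constructing the source is assumed. In $n\ge4$ dimensions there
are two cases. If a plane wave has a nonzero mean source, the equation is the
exact Einstein equation, up to an algebraic change of the field and a mixing
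of the components. Otherwise its source can be reduced to a double divergence,
and test particles are not deflected. The third approximation removes the
superpotential ambiguity of the energy-momentum tensor: the tensors of
Thirring, Belinfante and Rosenfeld can be continued, but that of Landau and
Lifshitz cannot. Lorentz invariant systems of several spin-two fields are also
classified without a Lagrangian.
\end{abstract}

\section{Introduction}

Weinberg [1] and Papapetrou [2] wrote the Einstein equation as a wave equation
in flat space, whose source is an energy-momentum tensor of the field itself.
Gupta [3] and Thirring [4] proposed to go the other way and obtain general
relativity from such an equation. Nikishov [5] proved that the equations of
Thirring and Weinberg coincide in the quadratic approximation. He observed that
this agreement depends on the choice of the variable, of the energy-momentum
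tensor and of an interaction term. He also noted the lack of a rigorous
derivation of the exact Einstein equation along these lines.

The difficulty is that a conserved tensor is defined only up to superpotential
terms. Deser [6] gave a choice which reproduces general relativity.
Padmanabhan [7] showed that another natural choice does not, and Butcher,
Hobson and Lasenby [8] extracted a successful choice from the Einstein action.
Whether the remaining choices lead to other theories is still discussed [9].

For Lagrangian theories there are uniqueness theorems [10--12]. Wald [11]
required every linear solution to admit higher corrections and was led to a
divergence identity, which the action principle turns into a gauge symmetry.
The strongest result known to me is that of Boulanger, Damour, Gualtieri and
Henneaux [12]. They classified the Poincar\'e invariant two-derivative
deformations of the action and gauge symmetry of any number of spin-two
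fields. As in the work of Cutler and Wald [13], these are governed by
commutative associative algebras. Boost invariance has also been derived from
rotational invariance, using a Hamiltonian, an action or an $S$-matrix [14].
Lovelock's theorem [15] needs no action, but it assumes general covariance.

None of these theorems covers a wave equation with a freely chosen source,
since such an equation is in general neither variational nor covariant.
Straumann [16] stated the natural question: does perturbative consistency
alone single out the Einstein equation? A general scheme for non-Lagrangian
interactions was given in [17], but I know of no classification for this case.

Here I keep only Wald's condition and solve it in all orders. The action of
the free field is used as a tool, through Noether's relation between
conservation laws and symmetries (cf. [18]). Nothing variational is assumed
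about the nonlinear terms.

\section{Consistency of a wave equation and conservation laws}

This Section defines the class of equations and states the result. Space-time
has $n\ge4$ dimensions. Indices are moved with
$\eta={\rm diag}(-1,1,\dots,1)$, a dot denotes full contraction, and
$\bar h=h-\frac12\eta\,\tr h$. The Lorentz group includes reflections. For
$g=\eta+h$ we expand the Einstein tensor density,
$$
\G^{\mu\nu}\equiv\sqrt{-g}\,G^{\mu\nu}
=(Dh)^{\mu\nu}+\G_2^{\mu\nu}(h,h)+\dots,                          \eqno(1)
$$
where $\G_2$ is symmetric and bilinear, and
$$
(Dh)^{\mu\nu}=-\tfrac12\left(\Box\bar h^{\mu\nu}
-\bar h^{\mu\sigma,\nu}{}_{\sigma}-\bar h^{\nu\sigma,\mu}{}_{\sigma}
+\eta^{\mu\nu}\bar h^{\alpha\beta}{}_{,\alpha\beta}\right).        \eqno(2)
$$
The Bianchi identity is
$$
\G^{\mu\nu}{}_{,\mu}+\Gamma^\nu_{\alpha\beta}\G^{\alpha\beta}=0.   \eqno(3)
$$

An expression is called {\it local} if it is a polynomial in $h$ and its
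derivatives with constant coefficients. It is {\it algebraic} if it contains no
derivatives. We consider the formal series
$$
E[h]\equiv Dh-t_2[h]-t_3[h]-\dots=0,                               \eqno(4)
$$
where $t_k^{\mu\nu}$ is symmetric, local and homogeneous of degree $k$. We allow
$N$ fields, so that $h$ and $E$ take values in $\mathbb R^N$; the dot then includes
a sum over the fields. {\it For $N>1$ we assume that (4) is Lorentz invariant.
For $N=1$ we do not.}

Equation (4) is {\it consistent} if every polynomial solution $u$ of $Du=0$ is
the first term of a formal solution $h=\epsilon u+\epsilon^2h_2+\dots$, with
$h_k$ smooth near the origin. This property is preserved by the invertible
transformations
$$
h\to h+Y(h),\qquad E\to E+B(h)E,                                   \eqno(5)
$$
where $Y=O(h^2)$ and the matrix $B=O(h)$ are algebraic series.

For a tensor $X$ with the symmetries of the Riemann tensor we put
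$(\dd X)^{\mu\nu}=X^{\mu\alpha\nu\beta}{}_{,\alpha\beta}$. This is symmetric and
identically conserved. The letter $C$ always denotes a traceless tensor of
this type, i.e. one with the symmetries of the Weyl tensor. If $\A$ is
$\mathbb R^N$ with a commutative associative product, $\G_\A[h]$ denotes the
series (1) with the fields multiplied in $\A$ [13]. It satisfies (3).

\medskip\noindent{\bf Theorem.} {\it Let (4) be consistent and have at most two
derivatives in each term. Then a unique transformation (5) brings it to the form
$$
\G_\A[h]+\dd C(h)=0,\qquad yC(h)=0\ \hbox{ for all }y\in\A.         \eqno(6)
$$
Here $\A$ is a commutative associative algebra and $C=O(h^2)$ is an algebraic
series, both determined by (4). Conversely, every equation (6) is consistent.}

\medskip
For $N=1$ the product is $(y_1,y_2)\mapsto\kappa y_1y_2$, and the condition in
(6) reads $\kappa C=0$. If $\kappa\ne0$, the Theorem says that
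$$
E[h]=\kappa^{-1}M(h)\,\G[g(h)],\qquad
g=\eta+\kappa h+O(h^2),\quad M=1+O(h),                             \eqno(7)
$$
with algebraic $g$ and $M$. This is the Einstein equation. If $\kappa=0$, we get
$Dh+\dd C(h)=0$ with arbitrary $C$. The two cases are distinguished by the mean
of $t_2$ over a transverse traceless wave $u=e\cos(p\cdot x)$, $p^2=0$:
$$
\langle t_2^{\mu\nu}\rangle=-\kappa\langle\G_2^{\mu\nu}\rangle
=\tfrac14\kappa\,\langle u_{\alpha\beta}{}^{,\mu}u^{\alpha\beta,\nu}\rangle.
                                                                   \eqno(8)
$$
The first equality will follow from Lemma 3, and the second is Isaacson's
formula [19].

We need three elementary facts.

(i) Each homogeneous Taylor term of a solution of $Dh=0$ is a solution. Hence
the Taylor coefficients of solutions fill the linear subspace on which $Dh$ and
its derivatives vanish. A local $F$ that vanishes at the origin for all
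polynomial solutions is therefore a combination of $Dh$ and its derivatives,
with the degree and the number of derivatives matched term by term. We then
write $F\approx0$. Such an $F$ vanishes on all solutions, real or complex.

(ii) For a conserved symmetric polynomial $J(x)$, the equation $Dh=J$ has a
polynomial solution. Indeed, solve $\Box\bar h=-2J$. Then
$\bar h^{\mu\nu}{}_{,\mu}$ obeys the homogeneous wave equation. It can be
cancelled by adding solutions of that equation to $\bar h^{0i}$ and then to
$\bar h^{00}$, because $\partial_0$ maps its polynomial solutions onto
themselves.

(iii) Consistency is equivalent to a divergence identity of Wald's type,
$$
E^{\mu\nu}{}_{,\mu}={\cal N}^\nu E,                                 \eqno(9)
$$
where ${\cal N}={\cal N}_1+{\cal N}_2+\dots$ and ${\cal N}_j$ is a linear
differential operator with local coefficients of degree $j$. Suppose that (4) is
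consistent and that the two sides of (9) first differ by a term of degree $k$.
Both sides vanish on formal solutions, so this term is $\approx0$. By (i) it can
be removed by changing ${\cal N}_{k-1}$. Conversely, if (9) holds and (4) is
solved below order $\epsilon^k$, the error of order $\epsilon^k$ is conserved,
and (ii) gives $h_k$.

\section{Gravitational energy-momentum tensors}

We now determine all symmetric tensors with at most two derivatives that are
conserved on linear solutions.

We write $p\odot\xi$ for $\frac12(p_\mu\xi_\nu+p_\nu\xi_\mu)$. If symmetric
tensors are regarded as quadratic forms, these are the tensors
{\it divisible by $p$}. On waves $e\exp(p\cdot x)$ the operator $D$ acts as a
symmetric matrix $D(p)$:
$$
v\cdot D(p)u=-\tfrac12\left[p^2(u\cdot v-\tr u\,\tr v)-2(up)\cdot(vp)
+(pup)\tr v+(pvp)\tr u\right].                                     \eqno(10)
$$
Among the solutions are the {\it gauge waves} $e=p\odot\xi$, with any $p$, and
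the {\it physical waves}, with $p^2=0$, $ep=0$, $\tr e=0$. For $p^2\ne0$, (10)
equals $-\frac12p^2(\tr\hat u\hat v-\tr\hat u\,\tr\hat v)$, where the hat denotes
restriction to the hyperplane orthogonal to $p$. This form is nondegenerate
there, so every wave solution with $p^2\ne0$ is a gauge wave.

If a polynomial $w(p)$ with values in quadratic forms is divisible by $p$ for
all non-null $p$, the quotient is polynomial in $p$. The reason is that
$w^{\mu\nu}(p)z_\mu z_\nu$ vanishes on the irreducible quadric $p\cdot z=0$.

The first lemma is standard.

\medskip\noindent{\bf Lemma 1.} {\it An identically conserved symmetric local
tensor of positive degree, with at most two derivatives, is uniquely of the form
$$
\dd X(h)=\dd C(h)+DY(h)                                            \eqno(11)
$$
with algebraic $X$, $C$, $Y$ vanishing at $h=0$.}

\medskip\noindent{\it Proof.} Insert $k$ waves into the part of degree $k$ and
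take the multilinear term. Use $P=\sum p_i$ and $p_2,\dots,p_k$ as variables.
The coefficient of each monomial in $p_2,\dots,p_k$ is a symmetric
$s^{\mu\nu}(P)$ with $P_\mu s^{\mu\nu}=0$. Its constant part vanishes. So does
its linear part, which is symmetric in one pair of indices and antisymmetric in
an overlapping pair. Only $s^{\mu\nu\alpha\beta}P_\alpha P_\beta$ remains, with
zero cyclic sum over $\mu\alpha\beta$. It equals
$X^{\mu\alpha\nu\beta}P_\alpha P_\beta$ for exactly one $X$ of Riemann type,
namely $\frac23(s^{\mu\nu\alpha\beta}-s^{\mu\beta\alpha\nu})$. Finally, $X$ splits
uniquely into a traceless part $C$ and a trace part
$$
-\tfrac12(\eta^{\alpha\beta}\bar Y^{\mu\nu}+\eta^{\mu\nu}\bar Y^{\alpha\beta}
-\eta^{\mu\beta}\bar Y^{\alpha\nu}-\eta^{\alpha\nu}\bar Y^{\mu\beta}),
$$
whose double divergence is $DY$ by (2). $\square$

\medskip
Let $\simeq$ denote equality up to a divergence. We call a variation $Q$ of $h$ a
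{\it symmetry} if $Q\cdot Dh\simeq0$. Taking the variational derivative gives
$DQ\approx0$, so a symmetry sends solutions to solutions. Below, $L_v$ is the Lie
derivative.

\medskip\noindent{\bf Lemma 2.} {\it Let $Q$ be a local symmetry, homogeneous of
positive degree.

(a) If $Q$ is algebraic, then $Q=fh$ with a constant antisymmetric $N\times N$
matrix $f$.

(b) If each term of $Q$ has one derivative, then
$$
Q_{\alpha\beta}=c^\lambda h_{\alpha\beta,\lambda}
+2H_{(\alpha}{}^{\gamma\lambda}h_{\beta)\gamma,\lambda}
+\partial_{(\alpha}Z_{\beta)}(h).                                  \eqno(12)
$$
Here $Z$ is algebraic, the $c^\lambda$ are constant symmetric matrices, and $H$ is
a constant three-form with values in antisymmetric matrices.

(c) Let $N=1$, let $v$ be a linear vector field and $b$ a constant linear map of
symmetric tensors. If $L_vh+bh$ sends solutions to solutions, then $b$ is a
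number and $v_{\lambda,\rho}p^\lambda p^\rho=0$ for all null $p$.}

\medskip\noindent{\it Proof.} (a) Let $h$ be a constant $h_0$ plus two gauge waves
$e_i=p_i\odot\xi_i$ with independent momenta. The bilinear term $Q''(e_1,e_2)$
must be divisible by $p_1+p_2$ when this vector is not null. The replacement
$(p_1,\xi_1)\to(sp_1,\xi_1/s)$ leaves $e_1$ unchanged. Hence $Q''(e_1,e_2)$ is
divisible by $sp_1+p_2$ for infinitely many $s$, and it vanishes. Gauge
amplitudes span all symmetric tensors, so $Q$ is linear.

Each block of the $N\times N$ matrix $Q$ sends a generic $p\odot\xi$ to a tensor
divisible by both $p$ and $\xi$. Thus $p\odot\xi$ is an eigenvector. An open set of
these products shares one eigenvalue and spans the whole space, so the block is a
number. The condition $fh\cdot Dh\simeq0$ then makes $f$ antisymmetric.

(b) For a small wave $u$ on a constant background $h_0$, write $Q=a(p)u$, where $a$
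is linear in $p$. The integral of $Q\cdot Dh$ vanishes for compactly supported
perturbations of $h_0$. Its quadratic term shows that the sum and the difference
of the blocks $a_{lm}$ and $a_{ml}$, denoted again by $a$, satisfy
$$
v\cdot D(p)a(p)u=\pm\,u\cdot D(p)a(p)v.                            \eqno(13)
$$
For $u=p\odot\xi$ the right side is zero. Therefore
$a(p)(p\odot\xi)=p\odot z(p,\xi)$ with bilinear $z$. Write the symmetric part of
$z$ as $\zeta(p\odot\xi)$ and the antisymmetric part as $\Lambda(p)\xi$, so that
$\Lambda(p)p=0$. Then
$$
a(p)u=p\odot\zeta(u)+\Lambda(p)u+u\Lambda(p)^T.                    \eqno(14)
$$
Indeed, the difference of the two sides at $u=\chi\odot\xi$ is symmetric in
$\chi,\xi$ and vanishes for $\chi=p$. It is then antisymmetric in $p,\chi$, and so
it is zero.

For $p^2\ne0$, let $\hat\Lambda$ be the map induced by $\Lambda(p)$ on covectors
modulo $p$. Equation (13) becomes
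$$
\tr\hat\Lambda\hat u\hat v-\tr\hat\Lambda\hat u\;\tr\hat v
=\pm\,(\tr\hat\Lambda\hat v\hat u-\tr\hat\Lambda\hat v\;\tr\hat u). \eqno(15)
$$
With the upper sign, $\hat v=1$ gives
$(n-1)\tr\hat\Lambda\hat u=\tr\hat\Lambda\;\tr\hat u$. The symmetric part of
$\hat\Lambda$ is thus a scalar. Then (15) gives
$\tr\hat\Lambda[\hat u,\hat v]=0$, so the antisymmetric part vanishes. Since
$\tr\hat\Lambda=\tr\Lambda(p)$ is linear in $p$, the tensor $a(p)u-(c\cdot p)u$ is
divisible by $p$ for a suitable $c$.

With the lower sign, $\hat v=1$ gives
$(3-n)\tr\hat\Lambda\hat u=\tr\hat\Lambda\;\tr\hat u$. Taking $\hat u=1$ we find
$\tr\hat\Lambda=0$, so $\hat\Lambda$ is antisymmetric. Thus
$\xi\cdot\Lambda(p)\xi$ vanishes for $\xi\cdot p=0$, and it equals
$(\xi\cdot p)\ell(\xi)$ with linear $\ell$. Putting $p=\xi$ gives $\ell=0$. Hence
$\chi\cdot\Lambda(p)\xi$ is a three-form. Together the two cases give the unique
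decomposition
$$
a(p)u=(c\cdot p)u+[H(p),u]+p\odot\zeta(u),\qquad
H(p)_\alpha{}^\gamma=H_\alpha{}^{\gamma\lambda}p_\lambda,          \eqno(16)
$$
where the commutator refers to space-time indices.

So far $c$, $H$ and $\zeta$ are polynomials in $h_0$. Add two wave solutions to
$h_0$, and let a prime denote the derivative in $h_0$ along the first argument.
The bilinear term of $Q$,
$$
w=a'(e_1;p_2)e_2+a'(e_2;p_1)e_1,
$$
is divisible by $p_1+p_2$ for generic momenta. Take the first wave to be a gauge
wave and the second to be physical, with $p_1\cdot p_2\ne0$. Choose $e_2$ in the
Euclidean space $\Sigma$ orthogonal to both momenta; its dimension is
$n-2\ge2$. The second term of $w$ is divisible by $p_1$. Restriction to $\Sigma$
therefore gives, in each block,
$$
(c'(e_1)\cdot p_2)\,e_2+[H'(e_1;p_2)|_\Sigma,\,e_2]=0.
$$
The commutator is orthogonal to $e_2$, so both terms vanish. Null vectors span,
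hence $c'=0$. An antisymmetric matrix commuting with all traceless symmetric
ones is zero. Hence $H'$ vanishes on $p\wedge\chi\wedge\psi$ for null $p$ and
$\chi,\psi$ orthogonal to $p$. These trivectors span a nonzero Lorentz invariant
subspace, which by irreducibility contains all trivectors. So $H'=0$.

Now take two gauge waves. The divisibility of $w$ shows that
$\zeta'(e_2;e_1)-\zeta'(e_1;e_2)$ is parallel to $p_1+p_2$. Rescaling $p_1$ as in
(a), we see that it vanishes. The one-form $\zeta$ on the space of $h_0$ is thus
closed, $\zeta=dZ$. This proves (12).

(c) For linear $v$ the operator $L_v$ preserves pure gauge fields. So $b$ sends
gauge waves to solutions, and it is a number by the argument in (a). Hence $L_v$
preserves solutions. Applied to a physical wave, it gives the derivative at $s=0$
of $(e+se')\exp((p+sq)\cdot x)$, with some $e'$ and
$q_\rho=p^\lambda v_{\lambda,\rho}$. Apply $D$ and contract with $e$. By (10) the
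result is $(p\cdot q)\,e\cdot e=0$. $\square$

\medskip\noindent{\bf Lemma 3.} {\it Let $S^{\mu\nu}$ be symmetric, local and
homogeneous of degree $k\ge2$, with at most two derivatives, and Lorentz invariant
if $N>1$. If $S^{\mu\nu}{}_{,\mu}\approx0$, then uniquely
$$
S=\kappa_{lm}\G_2(h^l,h^m)+\dd C(h)+DY(h)+B(h)Dh.                  \eqno(17)
$$
Here $C$, $Y$, $B$ are algebraic, $\kappa_{lm}=\kappa_{ml}$, and the first term is
absent for $k>2$. In particular, $S$ has no terms with fewer than two
derivatives.}

\medskip\noindent{\it Proof.} The parts of $S$ with different numbers of
derivatives are conserved separately. By (i) and integration by parts, for any
vector field $\xi$,
$$
S^{\mu\nu}\xi_{\mu,\nu}\simeq Q[\xi]\cdot Dh,\qquad
Q[\xi]=\xi^\nu A_\nu+\xi_{\nu,\rho}B^{\nu\rho}.                     \eqno(18)
$$
For $N>1$ we may choose $A$ and $B$ covariant, since tensor representations of the
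Lorentz group are completely reducible. If $\xi$ is a Killing vector, $Q[\xi]$ is a
symmetry. In particular, each $A_\nu$ is a symmetry.

Lemma 2 will produce antisymmetric matrices $f_\nu$, $f^{[\nu\rho]}$ and
$H_{\nu\,\alpha\beta\gamma}$. All of them vanish. For $N=1$ this is trivial, and
for $N>1$ there are no invariant tensors with these index symmetries.

If $S$ has fewer than two derivatives, then $B=0$ and $A_\nu=f_\nu h=0$. So $S$ is
identically conserved, and it vanishes by Lemma 1.

If $S$ has two derivatives, $B$ is algebraic and $A_\nu$ has the form (12). A term
$\partial_{(\alpha}(Z_{\beta)\nu}\xi^\nu)$ may be dropped from $Q[\xi]$, because
$Dh$ is conserved. After a change of $B$ we thus have
$A_\nu=c_\nu{}^\lambda h_{,\lambda}$, with $c=0$ for $k>2$.

For $k=2$ we claim that $c_\nu{}^\lambda=-\frac12\kappa\delta_\nu^\lambda$. For
$N>1$ this follows from Lorentz invariance. For $N=1$, take
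$\xi^\nu=\omega^{\nu\rho}x_\rho$ with antisymmetric $\omega$. Lemma 2(c) gives
$p_\lambda c_\nu{}^\lambda\omega^{\nu\rho}p_\rho=0$ for all $\omega$ and all null
$p$. Every null vector is then an eigenvector of $c$, so $c$ is a scalar.

After another change of $B$ we have
$Q[\xi]=-\frac12\kappa L_\xi h+\xi_{\nu,\rho}B^{\nu\rho}$. The identity (3) means
that $\G\cdot L_\xi g\simeq0$, and its quadratic part gives
$$
\kappa_{lm}\G_2^{\mu\nu}(h^l,h^m)\,\xi_{\mu,\nu}
\simeq-\tfrac12\kappa_{lm}L_\xi h^l\cdot Dh^m.
$$
Therefore, for every $k$,
$$
(S-\kappa\G_2)^{\mu\nu}\xi_{\mu,\nu}\simeq\xi_{\nu,\rho}B^{\nu\rho}\cdot Dh.
                                                                   \eqno(19)
$$
Choosing a rotation for $\xi$, we see that $B^{[\nu\rho]}$ is an algebraic symmetry.
Hence $B^{[\nu\rho]}=f^{[\nu\rho]}h=0$. Since (19) holds for arbitrary $\xi$, the
symmetric tensor $S-\kappa\G_2-B\,Dh$ is identically conserved. Lemma 1 gives (17).

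For uniqueness, let the right side of (17) vanish. Averaging over a physical wave
removes the last three terms and gives $\kappa=0$. Then $B\,Dh$ is identically
conserved, so $\xi_{\mu,\nu}B^{\mu\nu}\cdot Dh\simeq0$. For linear $\xi$ this says
that each $B^{\mu\nu}$ is a symmetry, $B^{\mu\nu}=f^{\mu\nu}h$. At a point where
$h=0$, the divergence of $B\,Dh$ is $f^{\mu\nu}h_{,\mu}\cdot Dh$, with arbitrary
$h_{,\mu}$ and $Dh$. So $B=0$, and $C=Y=0$ by Lemma 1. $\square$

\section{Restrictions from the next approximation}

The terms $DY$ and $B\,Dh$ in (17) can be removed by (5). The term $\dd C$ is the
real ambiguity of the energy-momentum tensor. It is harmless in its own order, but
we now show that it is restricted in the following one.

Let $\A$ be $\mathbb R^N$ with a commutative product, not yet assumed associative.
Let $\gamma^\nu_{\alpha\beta}=h^\nu{}_{(\alpha,\beta)}
-\frac12h_{\alpha\beta}{}^{,\nu}$ be the linearized connection. Fields are
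multiplied in $\A$.

\medskip\noindent{\bf Lemma 4.} {\it Let $C(h)$ be algebraic and homogeneous of
degree $k\ge2$. Put $J=\dd C$ or, for $k=2$, $J=\G_2(h,h)+\dd C$. Suppose that
$$
\gamma^\nu_{\alpha\beta}J^{\alpha\beta}+S^{\mu\nu}{}_{,\mu}\approx0  \eqno(20)
$$
for some local $S$. Then $yC=0$ for all $y\in\A$. In the second case the product is
also associative.}

\medskip\noindent{\it Proof.} On solutions $J$ is conserved, so the first term of
$\gamma$ contributes a divergence. Integrate the remaining term with $\dd C$ twice
by parts. We find that
$$
F_\nu=h_{\alpha\beta,\nu}\,\G_2^{\alpha\beta}(h,h)
-\tfrac12R_{\alpha\gamma\beta\delta,\nu}\,C^{\alpha\gamma\beta\delta}(h)
                                                                   \eqno(21)
$$
is, on solutions, the divergence of a local expression. Here $R$ is the linearized
Riemann tensor, and the first term is present only in the second case. Hence
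$$
\int(F_\nu[w+\sigma]-F_\nu[w])\,d^nx=0                             \eqno(22)
$$
for every solution $w$ and every $\sigma_{\alpha\beta}=\xi_{(\alpha,\beta)}$ with
compactly supported $\xi$.

The first term of (21) does not contribute to (22). Indeed, $\G$ is a variational
derivative, so $u_1\cdot\G_2(u_2,u_3)$ is symmetric in its three arguments up to a
divergence. We can therefore move $\sigma$ or $\sigma_{,\nu}$ to the first place.
The integral then vanishes, because $\G_2$ of two solutions is conserved.

Take $w=h_0+s\,y\,w_3$, where $h_0$ is constant and $w_3$ is a cubic polynomial
solution. Then $K=R_{,\nu}[w_3]$ is a constant tensor of Weyl type, and $R$ is not
changed by $\sigma$. Let $\phi(h)$ be any component of $K\cdot yC(h)$. Dividing (22)
by $s$ and letting $s\to0$, we get
$$
\int[\phi(h_0+\sigma)-\phi(h_0)]\,d^nx=0.
$$
Consider the term quadratic in $\sigma$, with $\xi$ a constant times a scalar
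function. It shows that each block $\beta$ of the Hessian $\phi''(h_0)$ satisfies
$$
\beta(p\odot\xi,\;p\odot\chi)=0\qquad\hbox{for all }p,\xi,\chi.     \eqno(23)
$$
Put $\xi=p$ and differentiate in $p$ along $q$:
$$
2\beta(p\odot q,\,p\odot\chi)+\beta(p\odot p,\,q\odot\chi)=0.
$$
The first term vanishes by (23), so $\beta=0$. Since $\phi$ is homogeneous of degree
at least two, $\phi=0$.

The tensors $K$, for all $w_3$ and $\nu$, span a Lorentz invariant space. It is not
zero, as the solution $w_3=e(p\cdot x)^3$ with physical $e$ shows. Tensors of Weyl
type form an irreducible representation, so this space contains them all. Hence
$yC=0$.

In the second case it now follows that $h_{,\nu}\cdot\G_2(h,h)$ is a divergence on
solutions. Insert three complex physical waves $y_ie_i\exp(p_i\cdot x)$ with
$p_1+p_2+p_3=0$. The trilinear term of a divergence vanishes, so
$$
V\,[\,p_1\,y_1(y_2y_3)+p_2\,y_2(y_3y_1)+p_3\,y_3(y_1y_2)\,]=0,      \eqno(24)
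$$
where $V$ is the three-graviton amplitude of general relativity. For
$e_i=\varepsilon_i\odot\varepsilon_i$ it is a nonzero multiple of
$(\varepsilon_1\cdot\varepsilon_2\;\varepsilon_3\cdot p_1+{\rm cyclic})^2$ [20].
Choose $p_1,p_2,q_1,q_2$ with $p_i\cdot q_j=\delta_{ij}$ and all other products zero.
Put $\varepsilon_1=q_2$, $\varepsilon_2=q_1$, $\varepsilon_3=p_1$. Then $V\ne0$ and
$p_1,p_2$ are independent, so the three products in (24) are equal. $\square$

\section{Equivalence with the Einstein equation}

We can now prove the Theorem. Write $E_k=-t_k$. The second approximation requires
$E_2^{\mu\nu}{}_{,\mu}\approx0$. By Lemma 3, a transformation (5) gives
$$
E_2=\G_2(h,h)+\dd C_2,
$$
where the constants $\kappa_{lm}$ of the $N$ equations define a commutative product.
The quadratic part of (3) gives identically
$E_2^{\mu\nu}{}_{,\mu}=-\gamma^\nu_{\alpha\beta}(Dh)^{\alpha\beta}$. On a formal
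solution $Dh=-\epsilon^2E_2[u]+O(\epsilon^3)$. The divergence of (4) in order
$\epsilon^3$ is therefore
$$
\gamma^\nu_{\alpha\beta}E_2^{\alpha\beta}+E_3^{\mu\nu}{}_{,\mu}\approx0. \eqno(25)
$$
By Lemma 4 the product is associative and annihilates $C_2$.

Suppose next that for some $k\ge3$ we have reached
$$
E=\G_\A+\dd(C_2+\dots+C_{k-1})+S,\qquad S=S_k+S_{k+1}+\dots,
$$
with $\A C_j=0$ and $S_j$ of degree $j$. The difference $E-S$ satisfies (3), because
$\Gamma$ takes values in $\A$ and annihilates the $C_j$. On formal solutions,
therefore,
$$
S^{\mu\nu}{}_{,\mu}+\Gamma^\nu_{\alpha\beta}S^{\alpha\beta}=0.       \eqno(26)
$$
In order $\epsilon^k$ this gives $S_k^{\mu\nu}{}_{,\mu}\approx0$. By Lemma 3,
$S_k=\dd C_k+DY+B\,Dh$. The transformation $h\to h-Y$, $E\to E-BE$ leaves the lower
orders unchanged and makes $S_k=\dd C_k$.

Apply (26) to the transformed equation in order $\epsilon^{k+1}$. Since $S_k$ is now
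identically conserved, the correction $h_2$ drops out. What remains is (20) with
$J=\dd C_k$. By Lemma 4, $\A C_k=0$, which completes the step. Each degree is
affected by finitely many steps, so the transformations compose to one formal
transformation (5), and we obtain (6).

If two equations (6) are related by (5), their products coincide by (8). Consider
the lowest degree in which $Y$, $B\,Dh$ or the difference of the two series $C$ is
not zero. The uniqueness in Lemma 3 shows that there is no such degree. Finally,
(6) satisfies (3), so it is consistent by (iii). The Theorem is proved.

If $\A$ has no nilpotent elements, it is a direct sum of copies of $\mathbb R$ and
$\mathbb C$. Then $C=0$, and the system splits into independent Einstein equations
for real or complex metrics.

\medskip\noindent{\bf Higher derivatives.} {\it Let (4) be consistent, with any finite
number of derivatives in each $t_k$. Then it has no terms with fewer than two
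derivatives, and the Theorem applies to its two-derivative part.}

\medskip
Suppose that $E_j$ has no such terms for $j<k$, and that ${\cal N}_j$ in (9) has no
algebraic part for $j<k-1$. Take the terms of (9) of degree $k$ with at most two
derivatives. They say that the part of $E_k$ with fewer than two derivatives has
divergence ${\cal N}^{\rm alg}_{k-1}Dh$. This part vanishes by Lemma 3, and then so
does ${\cal N}^{\rm alg}_{k-1}$. After this induction, the three-derivative terms of
(9) form an identity (9) for the two-derivative part of $E$, which is therefore
consistent.

\medskip\noindent{\bf Convergence.} {\it Let $N=1$, $\kappa\ne0$ and
$E=U(h)\,\dd h+W(h)\,\partial h\,\partial h$. If $U$ and $W$ converge near $h=0$,
so do $g(h)$ and $M(h)$ in (7).}

\medskip
After a rescaling and a polynomial change of $h$, we may assume $\kappa=1$ and
$g=\eta+h+O(h^3)$. By the chain rule $(U,W)=\Phi(M,g,g',g'')$, where $\Phi$ is an
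analytic function of four finite arrays. It is invariant under
$(M,g,g',g'')\to(s^{2-n/2}M,sg,sg',sg'')$. We show that $d\Phi$ at $(1,\eta,1,0)$ is
injective on variations with $\tr\delta g=0$.

Put $v^\mu=\frac12\delta g^\mu{}_\nu x^\nu$. By covariance, replacing $\eta$ with
$\eta+\delta g$ changes $D$ by $L_vD-DL_v$. So $\delta U=0$ means that for all $u$
$$
\delta M\,Du+L_vDu+D(\delta g'u-L_vu)=0.
$$
Lemma 2(c) shows that $\delta g'$ is a number $r$ and that $\delta g$ is proportional
to $\eta$. Hence $\delta g=0$ and $\delta M=-r$. Now evaluate $\delta W=0$ on
$h_{,\rho}=p_\rho e$:
$$
r\,W_0(pe,pe)+D(p)\,\delta g''(e,e)=0,
$$
where $W_0$ is the $\partial h\,\partial h$ part of $\G_2$. Take $p$ spacelike and $e$
traceless and orthogonal to $p$, and contract with $p_\mu p_\nu$. The second term
drops out. By the Gauss equation the first is a nonzero multiple of $r\,e\cdot e$, so
$r=0$. Then, for any $e$, the tensor $\delta g''(e,e)$ is divisible by every non-null
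$p$, and it vanishes.

Thus $\Phi$ has an analytic left inverse on the set $\tr g=n$. With
$s=n/\tr g(h)$, the series $s^{2-n/2}M$, $sg$ and $sg'$ are analytic functions of
$U$ and $W$, so they converge. Since $d\ln s=-\tr(sg')/n$, the series $s$ converges
too, and so do $g$ and $M$.

\section{Known tensors and the motion of particles}

Let $N=1$, and let $t_2$ be a conserved Lorentz invariant tensor with two
derivatives. By uniqueness, all terms of its decomposition (17) are invariant. The
only invariant quadratic tensor of Riemann type that is not a trace part is
$h^{\mu\nu}h^{\alpha\beta}-h^{\mu\beta}h^{\alpha\nu}$. Its traceless part is not
zero: for diagonal $h$ with eigenvalues $l_i$, it has a combination of components
equal to $(l_1-l_4)(l_2-l_3)$. Thus
$$
t_2^{\mu\nu}=-\kappa\G_2^{\mu\nu}
-\lambda\,(h^{\mu\nu}h^{\alpha\beta}-h^{\mu\beta}h^{\alpha\nu})_{,\alpha\beta}
+(DY+B\,Dh)^{\mu\nu}.                                              \eqno(27)
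$$
The monomial $h^{\alpha\beta}h^{\mu\nu}{}_{,\alpha\beta}$ enters $\G_2$ with
coefficient $\frac12$, and by (2) it does not enter $DY$ or $B\,Dh$. Its coefficient
in $t_2$ is therefore $-\frac12\kappa-\lambda$. Equation (25), Lemma 4 and the
Theorem give the following test.

\medskip\noindent{\bf Corollary.} {\it Let $\kappa\ne0$ be the constant in (8). If the
coefficient of $h^{\alpha\beta}h^{\mu\nu}{}_{,\alpha\beta}$ in $t_2$ is $-\kappa/2$,
then $t_2$ has consistent two-derivative continuations, and each of them is the
Einstein equation. Otherwise no local $t_3$ makes the third approximation solvable
for all linear solutions.}

\medskip
Nikishov computed the Belinfante, Thirring and Rosenfeld tensors; see eqs. (17), (25)
and (26) in [5]. The symmetric part of each, multiplied by $8\pi G$, contains
$$
\tfrac14\bar h_{\alpha\beta}{}^{,\mu}\bar h^{\alpha\beta,\nu}
-\tfrac12\bar h^{\alpha\beta}\bar h^{\mu\nu}{}_{,\alpha\beta},
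$$
and its other terms do not affect the test. All three have $\kappa=1$ and pass. Their
differences vanish with $Dh$ and change only the matrix $M$ in (7). Likewise, the
choice of the variable changes only the function $g(h)$. It produces a disagreement
with general relativity only if one insists that the metric be $\eta+h$.

The quadratic part of the Landau--Lifshitz pseudotensor [21] has $\kappa=1$ and no
second derivatives. It therefore cannot serve as the source in (4). This agrees with
the exact equation of Landau and Lifshitz, whose left side is not linear: it contains
a term of the same type as the second term of (27).

Now add to (4) any symmetric matter source, $E=8\pi G\,\Theta$. For $\kappa\ne0$,
eq. (7) gives
$$
\G[g]=8\pi G\kappa\,{\cal T},\qquad \Theta={\cal T}+(M-1){\cal T}.  \eqno(28)
$$
By (3), the density ${\cal T}$ is covariantly conserved. So the interaction term,
which in [4,5] is added separately, is $(M-1){\cal T}$ and is fixed by the
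gravitational part of the source.

For a test particle, ${\cal T}=\int\theta(\tau)\,\delta(x-z(\tau))\,d\tau$, and the usual
argument [22] applies. Conservation means
$\int\theta^{\mu\nu}\nabla_\mu\xi_\nu\,d\tau=0$ for all compactly supported $\xi$. Fields
$\xi$ vanishing on the world line give $\theta^{\mu\nu}=m\dot z^\mu\dot z^\nu$. The
remaining ones show that $m\dot z$ is parallel transported. The particle thus follows
a geodesic of $g(h)$. For $\kappa=0$ the reduced equation is identically conserved.
The same argument then holds with $\eta$ in place of $g$, and the particle moves along
a straight line.

\section{Conclusion}

The agreement found in [5] for one equation in the quadratic approximation holds
exactly for every consistent two-derivative wave equation of one field in which
waves have a nonzero mean source. The action principle, general covariance and
Lorentz invariance of the interaction follow from consistency. A different choice of
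superpotential does not give a rival theory. It gives either the Einstein equation in
other variables or a contradiction in the next approximation.

The limits of the result are these. Consistency is required for all linear solutions,
in any gauge, so equations that impose a gauge condition are not covered. Terms with
more than two derivatives are allowed but are not classified. For several fields
Lorentz invariance is an assumption, and convergence is proved only for one field with
$\kappa\ne0$.

\section*{References}

\noindent
1. S. Weinberg, {\sl Gravitation and Cosmology}, Wiley, New York (1972), Sec. 7.6.\\
2. A. Papapetrou, Proc. Roy. Irish Acad. {\bf A52}, 11 (1948).\\
3. S. N. Gupta, Phys. Rev. {\bf96}, 1683 (1954).\\
4. W. E. Thirring, Ann. Phys. (N.Y.) {\bf16}, 96 (1961).\\
5. A. I. Nikishov, gr-qc/0408020.\\
6. S. Deser, Gen. Rel. Grav. {\bf1}, 9 (1970); arXiv:0910.2975.\\
7. T. Padmanabhan, Int. J. Mod. Phys. {\bf D17}, 367 (2008).\\
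8. L. M. Butcher, M. Hobson and A. Lasenby, arXiv:0906.0926.\\
9. C. Barcel\'o, R. Carballo-Rubio and L. J. Garay, arXiv:1401.2941;
M. R. Baker, arXiv:2104.04766; A. Delhom et al., arXiv:2211.13056;
L. B. Taylor and M. R. Baker, arXiv:2607.19445.\\
10. W. Wyss, Helv. Phys. Acta {\bf38}, 469 (1965);
V. I. Ogievetsky and I. V. Polubarinov, Ann. Phys. (N.Y.) {\bf35}, 167 (1965);
J. Fang and C. Fronsdal, J. Math. Phys. {\bf20}, 2264 (1979).\\
11. R. M. Wald, Phys. Rev. {\bf D33}, 3613 (1986).\\
12. N. Boulanger, T. Damour, L. Gualtieri and M. Henneaux,
Nucl. Phys. {\bf B597}, 127 (2001).\\
13. C. Cutler and R. M. Wald, Class. Quantum Grav. {\bf4}, 1267 (1987);
R. M. Wald, ibid. {\bf4}, 1279 (1987).\\
14. J. Khoury, G. E. J. Miller and A. J. Tolley, arXiv:1305.0822;
M. P. Hertzberg, J. A. Litterer and M. Sandora, arXiv:2005.01744;
E. Pajer, D. Stefanyszyn and J. Supe\l, arXiv:2007.00027.\\
15. D. Lovelock, J. Math. Phys. {\bf12}, 498 (1971).\\
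16. N. Straumann, astro-ph/0006423, Sec. 2.5.\\
17. D. S. Kaparulin, S. L. Lyakhovich and A. A. Sharapov, arXiv:1210.6821.\\
18. J. B. Pitts, arXiv:1611.02673;
I. M. Anderson and C. G. Torre, Commun. Math. Phys. {\bf176}, 479 (1996).\\
19. R. A. Isaacson, Phys. Rev. {\bf166}, 1272 (1968).\\
20. B. S. DeWitt, Phys. Rev. {\bf162}, 1239 (1967). For the use of complex momenta see
P. Benincasa and F. Cachazo, arXiv:0705.4305.\\
21. L. D. Landau and E. M. Lifshitz, {\sl The Classical Theory of Fields}, 4th ed.,
Pergamon, Oxford (1975), \S96.\\
22. A. Papapetrou, Proc. Roy. Soc. {\bf A209}, 248 (1951).
\end{document}
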